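\documentclass[a4paper,10pt,reqno]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{Rq}[thm]{Remark}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\K}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\nf}{\mathfrak{n}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\cp}[1]{\cc_{\pp}(#1)}
\newcommand{\sld}{\mathfrak{sl}_2}
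\newcommand{\Od}{\mathcal{O}}
\newcommand{\upind}{\uparrow\uparrow}
\newcommand{\wupind}{\uparrow}

\begin{document}

\title{Slice induction in symmetric Lie algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bulois and Hivert showed that the closures of the decomposition classes of a symmetric Lie algebra are governed by \emph{slice induction}. We deduce their theorem from the surjectivity of one differential at one point and from one explicit polynomial curve. The proof needs no dimension estimate, no \'etale slice and no prior knowledge of the geometry of the classes. It also works over the real numbers.
\end{abstract}

\section{Introduction}
Fix an algebraically closed field $\K$ of characteristic zero and a reductive Lie algebra over $\K$ with a $\Z/2\Z$-grading
\[\g=\kk\oplus\pp.\]
The even part $\kk$ determines a connected subgroup $K$ of the adjoint group $G$, and $K$ acts on the odd part $\pp$. The points of $\pp$ whose orbit has a given dimension form a locally closed set. The irreducible components of these sets are the \emph{sheets} of $\pp$.

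\medskip

For the action of $G$ on $\g$, Borho and Kraft \cite{BK,Bo} described sheets by means of decomposition classes, and the closures of these classes by means of the parabolic induction of \cite{LS}. Parabolic subalgebras do not serve this purpose in $\pp$, and Bulois and Hivert replaced them with Slodowy slices. Their main theorem \cite[Theorem~3.5]{BH}, which is Theorem~\ref{main} below, concerns two decomposition classes $J_1,J_2$ of $\pp$. It says that $J_2$ lies in $\overline{J_1}$ as soon as it meets $\overline{J_1}$, that this happens exactly when $J_1$ meets a Slodowy slice attached to $J_2$, and that it is equivalent to weak slice induction from $J_1$ to $J_2$.

We know of two proofs. The one in \cite{BH} first shows that the action map from $K\times(\text{slice})$ to $\pp$ is smooth everywhere. Dimension estimates for fibres and for intersections then show that each component of the slice of an irreducible $K$-stable subvariety sweeps out a dense subset of that subvariety. Together with the local closedness of classes, this allows one to pass from $\overline{J_1}$ to $J_1$. Degenerations to nilpotent points are treated in a separate theorem. The second proof, by Carnovale, Esposito and Santi \cite[\S\S3--4]{CES}, is written for cyclic gradings. It reduces to nilpotent points through Luna's fundamental lemma and uses Slodowy slices afterwards. The fact that $\overline{J_1}$ is a union of classes had been obtained over $\C$ by Le Barbier Gr\"unewald \cite[Appendix~B]{Le}, as an application of a rigidity theorem.

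\medskip

Our proof uses two classical tools, the transversality of the slice and its contraction. They go back to Harish-Chandra \cite{HC} and Slodowy \cite[\S7.4]{Sl}, and both occur in \cite{BH}, as does translation by the centre of a Levi subalgebra. The simplification lies in how little is asked of them. We only need the $K$-saturation of the slice to be a neighbourhood \emph{in $\pp$} of one point $x\in J_2$. This statement does not involve $J_1$, and it is checked on the differential at $x$. Such a neighbourhood meets every set that has $x$ in its closure, so the intersection of $\overline{J_1}$ with the slice never has to be studied. In the other direction, one curve in $\overline{J_1}$ reaches the desired point of $J_2$ directly. The following ingredients of the earlier proofs disappear:
\begin{itemize}\setlength{\itemsep}{0pt}
\item global smoothness, base change and all dimension counts;
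\item invariant theory and Luna's lemma;
\item local closedness and irreducibility of the classes;
\item the separate nilpotent case and the reduction to it.
\end{itemize}

Section~\ref{slices} contains the two lemmas we need. In Section~\ref{induction} we prove the theorem and recover the consequences drawn from it in \cite[\S3]{BH}, including the comparison with parabolic induction. We do not revisit the results of \cite{BH} on dimensions and singularities of slices, or on type G$_2$. Section~\ref{fields} gives two by-products. The first is the theorem over $\R$, about which \cite[Remarks~4.3]{BH} expressed doubts because of the dimension count. The second is that closures of decomposition classes of $\g$ are unions of classes in every characteristic.

\section{Levi subalgebras and Slodowy slices}\label{slices}
We keep most of the notation of \cite{BH}. A superscript denotes a centraliser. The Jordan decomposition is written $y=y_s+y_n$, central elements being counted as semisimple. If $y\in\pp$, then $y_s,y_n\in\pp$. A \emph{cone} is a set stable under $\K^*$.

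A Levi subalgebra \emph{arises from $\pp$} if it has the form $\lf=\g^v$ with $v\in\pp$ semisimple. It is then reductive and graded, $\lf=\kk_\lf\oplus\pp_\lf$, and it contains the Jordan components of its elements. Let $K_\lf\subset K$ be the connected subgroup with Lie algebra $\ad\kk_\lf$. The centraliser $\cp{\lf}$ of $\lf$ in $\pp$ is the odd part of the centre of $\lf$. Its elements are semisimple and fixed by $K_\lf$. We put
\[U_\lf:=\{y\in\pp_\lf\mid \g^y\subset\lf\},\qquad
\cp{\lf}^\bullet:=\cp{\lf}\cap U_\lf=\{s\in\pp\mid\g^s=\lf\}.\]

\begin{lm}\label{det}
The set $U_\lf$ is open in $\pp_\lf$, and $\cp{\lf}^\bullet$ is dense in $\cp{\lf}$. An element $y\in\pp_\lf$ lies in $U_\lf$ if and only if $y_s$ does, and then $\g=[\g,y]+\lf$.
\end{lm}
\begin{proof}
We have $\g=\lf\oplus\mf$ with $\mf:=[\g,v]$, and $\ad\lf$ preserves both summands. So $y\in\pp_\lf$ lies in $U_\lf$ if and only if $\delta(y):=\det(\ad y|_{\mf})$ is nonzero, and then $[\mf,y]=\mf$. The polynomial $\delta$ satisfies $\delta(y)=\delta(y_s)$ and does not vanish at $v\in\cp{\lf}$.
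\end{proof}

Every nilpotent $e\in\pp_\lf$ belongs to a \emph{normal} $\sld$-triple $(e,h,f)$ of $\lf$, that is, one with $h\in\kk_\lf$ and $f\in\pp_\lf$ \cite[Proposition~4]{KR}. The zero triple is allowed. By the representation theory of $\sld$, we have $\lf=[\lf,e]\oplus\lf^f$, and the eigenvalues of $\ad h$ on $\lf^f$ are integers $\leqslant0$. The element $h$ integrates to a cocharacter $\lambda:\K^*\to K_\lf$, which acts by $t^i$ on the $i$-eigenspace of $\ad h$. Since $\lambda(t).e=t^2e$, nilpotent $K_\lf$-orbits are cones. The \emph{Slodowy slice} of the triple in $\pp_\lf$ is
\[\Sigma:=e+\pp_\lf^f.\]

From algebraic geometry we use the submersion theorem: if a morphism $\psi$ of smooth varieties has surjective differential at $a$, then its image contains an open neighbourhood of $\psi(a)$. Indeed, $\psi$ is smooth near $a$, hence open there \cite[III, Proposition~10.4 and Exercise~9.1]{Ha}.

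\begin{lm}\label{slice}
\begin{enumerate}[(i)]
\item For $s\in\cp{\lf}^\bullet$, the set $K.(\Sigma\cap U_\lf)$ contains an open neighbourhood of $s+e$ in $\pp$.
\item For $y\in\Sigma$, the map $t\mapsto t^2\lambda(t)^{-1}.y$ is a polynomial in $t$ with constant term $e$.
\end{enumerate}
\end{lm}
\begin{proof}
(i) Put $x:=s+e$. By Lemma~\ref{det}, $x$ lies in the open subset $\Sigma\cap U_\lf$ of $\Sigma$, and $\g=[\g,x]+\lf$. As $s$ is central in $\lf$, we also have $\lf=[\lf,x]+\lf^f$. Hence $\g=[\g,x]+\lf^f$. The odd part of this equality is
\[\pp=[\kk,x]+\pp_\lf^f.\]
It says that the action map $K\times(\Sigma\cap U_\lf)\to\pp$ has surjective differential at $(1,x)$.

(ii) Write $y=e+\sum_{i\geqslant0}y_i$ with $[h,y_i]=-iy_i$. Then $t^2\lambda(t)^{-1}.y=e+\sum_{i\geqslant0}t^{i+2}y_i$.
\end{proof}

\begin{Rq}
Take $\lf=\g$ and $s=0$, and let $W$ be the neighbourhood given by (i). By (ii), $e\in\overline{K.(\K^*z)}$ for all $z\in K.\Sigma$, and in particular for all $z\in W$. So every $K$-stable cone $A\subset\pp$ satisfies
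\[e\in\overline A\ \Rightarrow\ A\cap W\neq\emptyset\ \Rightarrow\ A\cap\Sigma\neq\emptyset\ \Rightarrow\ \overline A\cap\Sigma\neq\emptyset\ \Rightarrow\ e\in\overline A.\]
This gives \cite[Theorem~2.6]{BH} without the assumption that $A$ is locally closed. We shall not need it.
\end{Rq}

\section{Decomposition classes and slice induction}\label{induction}
The next two definitions are those of \cite[\S3]{BH}.

\begin{defi}
A \emph{datum} $(\lf,\Od)$ consists of a Levi subalgebra $\lf$ arising from $\pp$ and a nilpotent $K_\lf$-orbit $\Od\subset\pp_\lf$. It defines the \emph{$K$-decomposition class}
\[J(\lf,\Od):=K.(\cp{\lf}^\bullet+\Od)=K.(\cp{\lf}^\bullet+e)\qquad(e\in\Od).\]
\end{defi}

The \emph{datum of} $y\in\pp$ is $(\lf,K_\lf.y_n)$ with $\lf=\g^{y_s}$, and the class it defines contains $y$. By uniqueness of the Jordan decomposition, the datum of any element of $J(\lf,\Od)$ is $K$-conjugate to $(\lf,\Od)$. Thus a class is defined by the datum of any of its elements, and the classes partition $\pp$.

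Let $(\lf_1,\Od_1)$ and $(\lf_2,\Od_2)$ be data with $\lf_1\subset\lf_2$. The first is also a datum of the symmetric Lie algebra $\lf_2$, where it defines the class
\[J_{\lf_2}(\lf_1,\Od_1):=K_{\lf_2}.\bigl(\{s\in\cp{\lf_1}\mid\lf_2^s=\lf_1\}+\Od_1\bigr).\]

\begin{defi}
The datum $(\lf_1,\Od_1)$ \emph{weakly slice induces} $(\lf_2,\Od_2)$ if $\lf_1\subset\lf_2$ and $J_{\lf_2}(\lf_1,\Od_1)$ meets $e+\pp_{\lf_2}^f$, for a normal $\sld$-triple $(e,h,f)$ of $\lf_2$ with $e\in\Od_2$. It \emph{slice induces} $(\lf_2,\Od_2)$ if in addition the $K_{\lf_2}$-orbits in $J_{\lf_2}(\lf_1,\Od_1)$ have dimension $\dim\Od_2$.

For classes, we write $J_1\wupind J_2$ (resp. $J_1\upind J_2$) if some datum defining $J_1$ weakly slice induces (resp. slice induces) some datum defining $J_2$.
\end{defi}

\begin{thm}[Bulois--Hivert]\label{main}
For two $K$-decomposition classes $J_1$ and $J_2$, the following are equivalent:
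\begin{enumerate}[(i)]
\item $J_1\wupind J_2$;
\item $J_1$ meets $(e+\pp_\lf^f)\cap U_\lf$ for some (equivalently, every) choice of a datum $(\lf,\Od)$ defining $J_2$ and a normal $\sld$-triple $(e,h,f)$ of $\lf$ with $e\in\Od$;
\item $J_2\cap\overline{J_1}\neq\emptyset$;
\item $J_2\subset\overline{J_1}$.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (iv) implies (iii).

(iii)$\Rightarrow$(ii), for every choice. Being $K$-stable, $\overline{J_1}$ contains a point $s+e$ with $s\in\cp{\lf}^\bullet$. Every neighbourhood of this point meets $J_1$, so $K.(\Sigma\cap U_\lf)$ meets $J_1$ by Lemma~\ref{slice}(i). Since $J_1$ is $K$-stable, it meets $\Sigma\cap U_\lf$.

(ii), for some choice, $\Rightarrow$(i). Take $y\in J_1\cap\Sigma\cap U_\lf$. Its datum $(\lf_1,\Od_1)$ defines $J_1$. By Lemma~\ref{det}, $\lf_1=\g^{y_s}\subset\lf$. Hence $y\in J_\lf(\lf_1,\Od_1)\cap\Sigma$.

(i)$\Rightarrow$(iv). We are given data $(\lf_1,\Od_1)$ and $(\lf,\Od)$ defining $J_1$ and $J_2$ with $\lf_1\subset\lf$, a normal triple $(e,h,f)$ of $\lf$ with $e\in\Od$, and a point $y\in\Sigma$ that lies in
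\[C:=K_\lf.(\cp{\lf_1}+\Od_1).\]
We have $C\subset\overline{J_1}$, because $\cp{\lf_1}^\bullet$ is dense in $\cp{\lf_1}$. The set $C$ is a $K_\lf$-stable cone. It is also stable under translation by $\cp{\lf}$, because $\cp{\lf}$ lies in $\cp{\lf_1}$ and is fixed pointwise by $K_\lf$. So for every $s\in\cp{\lf}$,
\begin{equation}\label{curve}
s+t^2\lambda(t)^{-1}.y\in C\subset\overline{J_1}\qquad(t\neq0).
\end{equation}
By Lemma~\ref{slice}(ii), letting $t\to0$ gives $s+e\in\overline{J_1}$. Therefore $J_2=K.(\cp{\lf}^\bullet+e)\subset\overline{J_1}$.
\end{proof}

The rest of this section derives the consequences stated in \cite[Lemma~3.6 and Corollary~3.7]{BH}. Suppose that $\lf_1\subset\lf_2$ and apply the theorem with $\lf_2$ as the ambient algebra. Then $U_{\lf_2}$ becomes all of $\pp_{\lf_2}$, and (ii) is the definition of weak induction of data. So this notion does not depend on the triple, and
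\begin{equation}\label{data}
(\lf_1,\Od_1)\text{ weakly slice induces }(\lf_2,\Od_2)\iff\Od_2\subset\overline{J_{\lf_2}(\lf_1,\Od_1)}.
\end{equation}

\begin{lm}\label{dim}
Put $d(\lf,\Od):=\dim\kk_\lf-\dim\Od$. A weak slice induction from $(\lf_1,\Od_1)$ to $(\lf_2,\Od_2)$ is a slice induction if and only if $d(\lf_1,\Od_1)=d(\lf_2,\Od_2)$. This equality holds if and only if the $K$-orbits in $J(\lf_1,\Od_1)$ and in $J(\lf_2,\Od_2)$ have the same dimension.
\end{lm}
\begin{proof}
Let $n\in\Od_1$ and $s\in\cp{\lf_1}$ with $\lf_2^s=\lf_1$. Then $\kk_{\lf_2}^{s+n}=\kk_{\lf_1}^n$ has dimension $d(\lf_1,\Od_1)$. So the $K_{\lf_2}$-orbits in $J_{\lf_2}(\lf_1,\Od_1)$ have dimension $\dim\kk_{\lf_2}-d(\lf_1,\Od_1)$. In the same way, the $K$-orbits in $J(\lf_i,\Od_i)$ have dimension $\dim\kk-d(\lf_i,\Od_i)$.
\end{proof}

For a class $J$, let $\overline J^\bullet$ be the set of points of $\overline J$ with maximal orbit dimension. The \emph{Lie algebra case} is that of $\g\times\g$ graded by the exchange of factors. There $\kk$ and $\pp$ are both identified with $\g$, and $K$ with $G$.

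\begin{cor}\label{cor}
\begin{enumerate}[(i)]
\item Every class $J_0$ satisfies
\[\overline{J_0}=\bigcup_{J_0\wupind J}J,\qquad\overline{J_0}^\bullet=\bigcup_{J_0\upind J}J.\]
\item Intersections of closures of classes are unions of classes, and so are sheets.
\item Weak slice induction and slice induction are transitive, both for classes and for data.
\item In the Lie algebra case, slice induction and parabolic induction are the same relation.
\end{enumerate}
\end{cor}
\begin{proof}
(i) The first formula restates Theorem~\ref{main}. By semicontinuity, the maximal orbit dimension in $\overline{J_0}$ is attained on $J_0$. The second formula then follows from Lemma~\ref{dim}.

(ii) The first claim follows from (i). The classes are irreducible, of constant orbit dimension, and finite in number \cite[\S39.5]{TY}. Hence each sheet has the form $\overline{J_0}^\bullet$, and (i) applies again.

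(iii) For weak induction of classes, use Theorem~\ref{main}(iv). For data with $\lf_1\subset\lf_2\subset\lf_3$, apply this inside $\lf_3$ and use \eqref{data}. The additional condition in Lemma~\ref{dim} is plainly transitive.

(iv) We follow the standard computation of closures from \cite{BK,Bo}. It suffices to treat data, and we may assume that $\lf_2=\g$. Let $Q\subset G$ be a parabolic subgroup with unipotent radical $N$ and Lie algebra $\lf_1\oplus\nf$. The parabolically induced orbit $\Ind\Od_1$ is the dense orbit in $G.(\Od_1+\nf)$. Its dimension is $\dim\g-\dim\lf_1+\dim\Od_1$ \cite[Theorem~1.3]{LS}.

The set $Y:=\cc_\g(\lf_1)+\overline{\Od_1}+\nf$ is closed and $Q$-stable. Since $G/Q$ is complete, $G.Y$ is closed. For $x\in\cc_\g(\lf_1)^\bullet+\Od_1$ we have $\nf^x=0$, so $N.x$ is dense in $x+\nf$. These two facts give $\overline{J(\lf_1,\Od_1)}=G.Y$. The nilpotent elements of $G.Y$ form the closed set $G.(\overline{\Od_1}+\nf)=\overline{\Ind\Od_1}$. By \eqref{data} and Lemma~\ref{dim}, $(\lf_1,\Od_1)$ slice induces $(\g,\Od_2)$ if and only if $\Od_2\subset\overline{\Ind\Od_1}$ and $\dim\Od_2=\dim\Ind\Od_1$. This means that $\Od_2=\Ind\Od_1$.
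\end{proof}

\section{Other ground fields}\label{fields}
Suppose first that $\g=\kk\oplus\pp$ is a real reductive symmetric Lie algebra. Let $K$ and $K_\lf$ be the Lie groups generated by $\exp\ad\kk$ and $\exp\ad\kk_\lf$. Call an element semisimple or nilpotent if it is so in the complexification. Define data, classes and weak slice induction by the same formulas as above. The classes may now be disconnected.

\begin{prop}\label{real}
Theorem~\ref{main} holds over $\R$, with closures taken in the Euclidean topology.
\end{prop}
\begin{proof}
The Jordan decomposition is defined over $\R$. Normal triples exist by the usual argument, which we recall. The Jacobson--Morozov theorem embeds a nilpotent $e\in\pp_\lf$ in a triple $(e,h',f')$ of $\lf$. The even part $h$ of $h'$ satisfies $[h,e]=2e$ and $h\in[e,\lf]$. By Morozov's lemma \cite[VIII, \S11, no.~2]{Bou}, such a pair extends to a triple, and its third term can be replaced by its odd part.

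Now set $\lambda(t):=\exp(\log t\cdot\ad h)$ for $t>0$, and let a cone be a set stable under positive scalars. Use the submersion theorem for real manifolds in Lemma~\ref{slice}(i), and take $t>0$ in \eqref{curve}. The proofs of Lemmas~\ref{det} and~\ref{slice} and of Theorem~\ref{main} are otherwise unchanged.
\end{proof}

\begin{Rq}
The order of the grading plays no role in the proof of Theorem~\ref{main}. For a $\Z/m\Z$-grading, put $\kk=\g_0$ and $\pp=\g_1$, and read ``degree one'' for ``odd'' in Section~\ref{slices}. Normal triples now have $h\in\g_0$ and $f\in\g_{-1}$, and they are constructed as above. This covers the setting of \cite{CES}.
\end{Rq}

The implication (iii)$\Rightarrow$(iv) does not even require $\sld$-triples. To show this, let $\g$ be the Lie algebra of a connected reductive group $G$ over an algebraically closed field of any characteristic. The decomposition class of $x\in\g$ is $G.(\cc_\g(\lf)^\bullet+x_n)$, where $\lf=\g^{x_s}$ and $\cc_\g(\lf)^\bullet=\{s\in\g\mid\g^s=\lf\}$. These classes partition $\g$; see \cite{Su}. In bad characteristic $\lf$ need not be a Levi subalgebra. For classes of Levi type, the next statement is \cite[Theorem~3(ii)]{Su}.

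\begin{prop}
In every characteristic, the closure of a decomposition class $J\subset\g$ is a union of decomposition classes.
\end{prop}
\begin{proof}
Let $x\in\overline J$ and $\lf:=\g^{x_s}$. Lemma~\ref{det} and its proof remain valid with $\g$ in place of $\pp$. So $x\in U_\lf$, and for each open neighbourhood $V$ of $x$ in $U_\lf$, the action map $G\times V\to\g$ has surjective differential at $(1,x)$. Hence $G.V$ meets $J$, and so does $V$. This shows that $x\in\overline{J\cap U_\lf}$.

For $y\in J\cap U_\lf$ we have $\g^{y_s}\subset\lf$, and therefore
\[y+\cc_\g(\lf)\subset\cc_\g(\g^{y_s})+y_n\subset\overline J.\]
The condition $y+\cc_\g(\lf)\subset\overline J$ is closed in $y$, so it holds for $y=x$. Thus $\overline J$ contains $\cc_\g(\lf)+x_n$, and with it the class of $x$.
\end{proof}

\end{document}
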